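\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand\R{{\mathbf{R}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\one{{\mathbf{1}}}
\newcommand\Id{{\mathrm{Id}}}
\newcommand\col{{\mathbf{c}}}
\newcommand\eps{\varepsilon}
\newcommand\CC{{\mathcal C}}
\newcommand\CE{{\mathcal E}}
\newcommand\CF{{\mathcal F}}
\newcommand\CH{{\mathcal H}}
\newcommand\CK{{\mathcal K}}
\newcommand\CL{{\mathcal L}}
\newcommand\CZ{{\mathcal Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Optimal overcrowding estimates]{Random matrices: optimal overcrowding estimates for the singular values}
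\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an $n\times n$ matrix with iid subgaussian entries of mean zero and variance one. We prove that for every $1\le k\le n$ and every $\eps\ge0$, the probability that $M$ has $k$ singular values in $[0,\eps k/\sqrt n]$ is at most $(C\eps)^{k^2}+\exp(-ckn)$. Both terms are optimal up to the constants $C$ and $c$. For distributions with an atom, the subgaussian hypothesis is necessary. We also treat matrices under arbitrary deterministic perturbations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random iid matrices with subgaussian tails}
Let $M=(m_{ij})_{1\le i,j\le n}$ have iid entries distributed as a real random variable $\xi$, and write $\sigma_1\ge\dots\ge\sigma_n$ for its singular values. We assume that
\begin{equation}\label{eqn:xi}
\E\xi=0,\qquad \E\xi^2=1,\qquad \P(|\xi|>t)\le 2\exp(-t^2/B^2)\ \text{ for all } t>0 .
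\end{equation}
The $k$-th smallest singular value $\sigma_{n-k+1}$ is typically of order $k/\sqrt n$. The overcrowding problem asks for the probability that it is much smaller. In the gaussian case the answer is due to Szarek \cite{Szarek}.

\begin{theorem}\label{theorem:Szarek}
If $\xi$ is standard gaussian, then for all $1\le k\le n$ and $0\le\eps\le1$,
$$(c\eps)^{k^2}\le\P\Big(\sigma_{n-k+1}\le\frac{\eps k}{\sqrt n}\Big)\le(C\eps)^{k^2},$$
where $C,c>0$ are absolute constants.
\end{theorem}

For discrete $\xi$ an additive term is needed: for $k<n$, the first $k+1$ rows of a random sign matrix coincide with probability $2^{-kn}$. When $k=1$, Rudelson and Vershynin \cite{RV} proved the upper bound $C\eps+\exp(-cn)$ under \eqref{eqn:xi}; see \cite{Gong,HC} for recent sharp forms for sign matrices. For general $k$, the main theorem of Nguyen \cite{Ng} reads as follows.

\begin{theorem}\label{theorem:Ng}
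Assume \eqref{eqn:xi}. There are constants $C_k$ and $c>0$ such that for all $\eps>0$,
$$\P\Big(\sigma_{n-k+1}\le\frac{\eps k}{\sqrt n}\Big)\le C_k\eps^{k^2}+\exp(-cn).$$
For each $0<\gamma<1$ there are $C,c,\gamma_0>0$ such that, for $\gamma_0^{-1}<k<\gamma_0n$, the same probability is at most $(C\eps)^{(1-\gamma)k^2}+\exp(-cn)$.
\end{theorem}

Thus one has either the right power of $\eps$ or constants independent of $k$, and in both cases the additive term does not improve with $k$. Litvak, Tikhomirov and Tomczak-Jaegermann \cite{LTT} recorded the bound $2\exp(-ck^2)$ for all $k$ when $\eps$ is a small constant. At the other extreme, $\eps=0$, the question is about the rank. There the bound $\exp(-ckn)$ was proved by Rudelson \cite{Rud} for $k\le c\sqrt n$, by Hunter, Kwan, Sauermann and Sawhney \cite{HKSS} for sign matrices and all $k$, and by Polavarapu \cite{Pol} for all $k$ and independent entries whose atoms have mass bounded away from one. The last two papers concern exact linear dependence and do not estimate singular values. Dai, Su and Wang \cite{DSW} combined the methods of \cite{Ng} and \cite{Rud} to obtain the next result, which was extended to non-identical distributions in \cite{DSoW}.

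\begin{theorem}\label{theorem:DSW}
Assume \eqref{eqn:xi} and let $0<\gamma<1/2$. There are $C,c>0$ such that for $\log n\le k\le c\sqrt n$ and $\eps>0$,
$$\P\Big(\sigma_{n-k+1}\le\frac{\eps k}{\sqrt n}\Big)\le (C\eps)^{\gamma k^2}+\exp(-ckn).$$
\end{theorem}

Our main result has the exact exponent, uniform constants and the right additive term, with no restriction on $k$.

\begin{theorem}[the iid case]\label{theorem:main}
Assume \eqref{eqn:xi}. There are constants $C,c>0$ depending only on $B$ such that for all $1\le k\le n$ and all $\eps\ge0$,
\begin{equation}\label{eqn:main}
\P\Big(\sigma_{n-k+1}\le\frac{\eps k}{\sqrt n}\Big)\le (C\eps)^{k^2}+\exp(-ckn).
\end{equation}
If in addition $\xi$ has a density bounded by $L$, then
\begin{equation}\label{eqn:main:cont}
\P\Big(\sigma_{n-k+1}\le\frac{\eps k}{\sqrt n}\Big)\le (CL\eps)^{k^2}.
\end{equation}
\end{theorem}

By Theorem \ref{theorem:Szarek} and the example of equal rows, neither term of \eqref{eqn:main} can be improved beyond the values of $C$ and $c$, which we do not try to optimize. The tail assumption cannot be weakened either.

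\begin{proposition}\label{prop:necessary}
Let $\xi$ have mean zero, variance one and at least one atom. If \eqref{eqn:main} holds for all $n,k,\eps$ with some constants $C,c>0$, then $\xi$ is subgaussian.
\end{proposition}

The tail assumption is needed only to control the Hilbert--Schmidt norm. Given $0<a<1$, call a real random variable $\eta$ \emph{$a$-spread} if
$$\P(a\le|\eta-\eta'|\le 1/a)\ge a,$$
where $\eta'$ is an independent copy of $\eta$. Every non-constant random variable is $a$-spread for some $a$, and the property is invariant under translation. We deduce \eqref{eqn:main} from the following statement, whose case $k=1$ is close to the theorem of Livshyts, Tikhomirov and Vershynin \cite{LTV}.

\begin{theorem}[independent entries]\label{theorem:general}
Let $0<a<1$ and $K\ge1$. There are $C,c>0$ depending only on $a$ and $K$ such that every $n\times n$ matrix $M$ with independent $a$-spread entries satisfies, for all $1\le k\le n$ and $\eps\ge0$,
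\begin{equation}\label{eqn:general}
\P\Big(\sigma_{n-k+1}(M)\le\frac{\eps k}{\sqrt n},\ \|M\|_{HS}\le Kn\Big)\le (C\eps)^{k^2}+\exp(-ckn).
\end{equation}
\end{theorem}

\subsection{Perturbed iid matrices}
Theorem \ref{theorem:general} covers $M+F$ for deterministic $F$ with $\|F\|_{HS}=O(n)$. Now let $F$ be arbitrary, and consider the event $\sigma_{n-k+1}(M+F)\le\eps k/\sqrt n$. With $p=\sup_x\P(|\xi-x|\le\eps)$, Nguyen \cite{Ng} bounded its probability by $n^{\lfloor(1-\gamma/2)k\rfloor}(C_\gamma p)^{(1-\gamma)k^2}$. Banks, Garza-Vargas, Kulkarni and Srivastava \cite{BGKS} proved the bound $(C\eps)^{k^2}$ for gaussian entries, and the bound
$$\binom nk\Big(CL\eps k\sqrt{k(n-k+1)/n}\Big)^{k^2}$$
for independent entries with densities bounded by $L$. We remove the loss $\gamma$ from the first of these estimates, and the factor $k\sqrt{k(n-k+1)/n}$ from the last.

\begin{theorem}[the perturbed case]\label{theorem:perturb}
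Let $M$ be an $n\times n$ matrix with independent real entries, let $F$ be a deterministic real matrix, and let $1\le k\le n$. For $\eps>0$ put $p=\max_{i,j}\sup_x\P(|m_{ij}-x|\le\eps)$. Then, with an absolute constant $C$,
\begin{equation}\label{eqn:perturb}
\P\Big(\sigma_{n-k+1}(M+F)\le\frac{\eps k}{\sqrt n}\Big)\le\binom nk(Cp)^{k^2}.
\end{equation}
If the entries are $a$-spread, there are $c_1,c_2>0$ depending only on $a$ such that
\begin{equation}\label{eqn:perturb:discrete}
\P\Big(\sigma_{n-k+1}(M+F)\le\frac{c_1 k}{\sqrt n}\Big)\le\binom nk\exp(-c_2k^2).
\end{equation}
\end{theorem}

For $k\ge\log n$ the binomial coefficient in \eqref{eqn:perturb} can be absorbed into $C$. In that range Szarek's upper bound therefore holds for all bounded densities and all $F$. An estimate of the form \eqref{eqn:perturb:discrete} appears in \cite{Ng} for bounded iid entries.

\subsection{Perturbed symmetric matrices}
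For symmetric matrices, the corresponding bound of \cite{Ng} is $n^{\lfloor(1-\gamma/2)k\rfloor}(C_\gamma p)^{(1-\gamma)k^2/2}$. Our method gives the following.

\begin{theorem}[the perturbed symmetric case]\label{theorem:sym}
Let $X=(x_{ij})$ be an $n\times n$ real symmetric matrix with independent entries on and above the diagonal, and let $F$ be a deterministic real symmetric matrix. Let $1\le k\le n$, $\eps>0$ and $p=\max_{i<j}\sup_x\P(|x_{ij}-x|\le\eps)$. For any $z\in\R$, the number $N_I$ of eigenvalues of $X+F$ in $I=[z-\eps k/\sqrt n,\,z+\eps k/\sqrt n]$ satisfies
$$\P(N_I\ge k)\le\binom nk(Cp)^{k(k-1)/2},$$
where $C$ is an absolute constant.
\end{theorem}

We make no claim of optimality here, as the exponent for the GOE is $k(k+1)/2$.

\subsection{Proof method and presentation}
As in \cite{Ng}, we project $k$ columns onto the orthogonal complement of the others, and average over the choice of these columns. The improvements come from three changes.

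First, \cite{Ng} extracts a well-conditioned minor from the matrix of singular vectors, and to get uniform constants it discards a proportion of the columns. We keep all $k$ columns and control only a regularized determinant. This is enough for a sharp small ball estimate (Lemmas \ref{lemma:det} and \ref{lemma:reduction}).

Second, we show that the orthogonal complement has $j$ bad directions with probability $O(\exp(-cjn))$, for all $j\le k\le cn$. This step follows the plan of Rudelson \cite{Rud}. He works with almost orthogonal systems of structured vectors and needs $k\le c\sqrt n$. We select the vectors by a different rule (Lemma \ref{lemma:select}), which has no such restriction.

Third, averaging fails when the singular vectors span a compressible vector. This event has probability at most $\exp(-cn)$, which is too large to be discarded. We detect it on a small set of rows that the small ball estimate does not use, so that its probability enters as a factor.

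Section \ref{section:lemmas} collects the tools. Theorems \ref{theorem:main} and \ref{theorem:general} are proved in Section \ref{section:main}. Theorems \ref{theorem:perturb} and \ref{theorem:sym} are proved in Sections \ref{section:perturb} and \ref{section:sym}, which depend only on Section \ref{section:lemmas}. Proposition \ref{prop:necessary} is proved in the appendix.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms, and $\preceq$ for the positive semidefinite order. For a matrix $A$ and an index set $S$, $A_S$ is the submatrix of the columns in $S$, and $A[S]$ is the submatrix of the rows in $S$. The columns of $A$ are $\col_i(A)$, and $x_J$ is the restriction of a vector $x$ to $J$. A \emph{frame} is a matrix with orthonormal columns. The letter $g$ denotes a standard gaussian vector of the appropriate dimension. Unnumbered constants $C,c$ may change from line to line.

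\section{Some supporting lemmas}\label{section:lemmas}

We measure the concentration of a random vector $Y\in\R^m$ by
$$\CL(Y)=\sup_{u\in\R^m}\E\exp(-\|Y-u\|^2/2).$$
If $Y$ has a density bounded by $b$, then $\CL(Y)\le(2\pi)^{m/2}b$. The following result is due to Rudelson and Vershynin \cite{RV-cont}.

\begin{theorem}\label{theorem:RV}
Let $X\in\R^n$ have independent coordinates and let $Q$ be a deterministic $n\times m$ frame. The following hold with an absolute constant $C$.
\begin{enumerate}[(i)]
\item If every $X_j$ has a density bounded by $L$, then $Q^\top X$ has a density bounded by $(CL)^m$.
\item If $\sup_x\P(|X_j-x|\le\eps)\le p$ for every $j$, then $\P(\|Q^\top X-u\|\le\eps\sqrt m)\le(Cp)^m$ for every $u\in\R^m$.
\end{enumerate}
\end{theorem}

The hypothesis of (ii) for $(\eps,p)$ implies the same for $(l\eps,lp)$, $l=1,2,\dots$. Under this hypothesis we therefore have
\begin{equation}\label{eqn:RV}
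\CL(Q^\top X/\eps)\le\sum_{l\ge1}e^{-(l-1)^2m/2}(Clp)^m\le(C'p)^m .
\end{equation}

Our first lemma turns bounds on $\CL$ into a small ball estimate for determinants.

\begin{lemma}\label{lemma:det}
Let $D\ge1$, and let $Y_1,\dots,Y_k\in\R^k$ be independent with $\CL(Y_j)\le q_j$. Put $A_j=\Id+k^{-1}\sum_{i\le j}Y_iY_i^\top$. Then, with an absolute constant $C$,
\begin{equation}\label{eqn:det}
\P(\det A_k\le D^k)\le(CD^{3/2})^{k^2}q_1\cdots q_k .
\end{equation}
More generally, \eqref{eqn:det} holds whenever $A_0,\dots,A_k\succeq\Id$ are symmetric matrices of sizes at most $k$, adapted to a filtration $(\mathscr A_j)$, such that $\det A_0=1$ and
$$\det A_j\ge\det(A_{j-1}+k^{-1}Y_jY_j^\top),$$
where $\CL(Y_j)\le q_j$ conditionally on $\mathscr A_{j-1}$.
\end{lemma}

\begin{proof}
Let $Y\in\R^m$ be a random vector, with $m\le k$. If $\Sigma\succeq\Id$ and $u$ is a centered gaussian vector with covariance $\Sigma-\Id$, then $e^{-y^\top\Sigma^{-1}y/2}=(\det\Sigma)^{1/2}\,\E_ue^{-\|y-u\|^2/2}$. Hence
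$$\E\exp(-Y^\top\Sigma^{-1}Y/2)\le(\det\Sigma)^{1/2}\CL(Y).$$
Let $\tau$ have the gamma distribution of shape $k$, so that $(1+w)^{-k}=\E e^{-\tau w}$ for $w\ge0$. For a fixed $A\succeq\Id$, apply the last display with $\Sigma=\max(1,k/(2\tau))A$ and integrate over $\tau$. Stirling's formula gives $\E(k/(2\tau))^{k/2}=(k/2)^{k/2}\Gamma(k/2)/\Gamma(k)\le C^k$, and so
$$\E(1+k^{-1}Y^\top A^{-1}Y)^{-k}\le C^k(\det A)^{1/2}\CL(Y).$$
Now set $\Phi_j=(\det A_j)^{-k}\one\{\det A_j\le D^k\}$. Since
$$\det A_j\ge(1+k^{-1}Y_j^\top A_{j-1}^{-1}Y_j)\det A_{j-1},$$
we get $\E(\Phi_j\mid\mathscr A_{j-1})\le C^kD^{k/2}q_j\Phi_{j-1}$. Iterate this and use $\P(\det A_k\le D^k)\le D^{k^2}\E\Phi_k$.
\end{proof}

We next relate small singular values to such determinants. We use a one-parameter form of a definition from \cite{RV}.

\begin{definition}
Let $0<\beta<1$. A unit vector $x\in\R^n$ is \emph{$\beta$-compressible} if $\|x_J\|\le\beta$ for some $J\subset[n]$ with $|J|\ge(1-\beta)n$. A subspace is \emph{$\beta$-incompressible} if it contains no such vector.
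\end{definition}

Let $M$ be any $n\times n$ matrix and let $\eps>0$. For each $S\subset[n]$ of size $k$, choose an $n\times k$ frame $Q_S$ with $Q_S^\top M_{S^c}=0$, and put $G_S=Q_S^\top M_S$. We denote by $\CE_S(D)$ the event
$$\det\Big(\Id+\frac{G_SG_S^\top}{\eps^2k}\Big)\le D^k .$$
When $M$ is random, $Q_S$ is always chosen as a measurable function of $M_{S^c}$. If the columns of $M$ are independent then, given $M_{S^c}$, Lemma \ref{lemma:det} applies to $\CE_S(D)$ with the vectors
\begin{equation}\label{eqn:Y}
Y_i=Q_S^\top\col_i(M)/\eps,\qquad i\in S.
\end{equation}
The proof of the next lemma weights each $S$ by a squared minor, as in volume sampling \cite{DRVW}.

\begin{lemma}\label{lemma:reduction}
Suppose that $\|Mx\|\le\eps k\|x\|/\sqrt n$ on a subspace $H$ of dimension $k$.
\begin{enumerate}[(i)]
\item $\CE_S(4e)$ holds for at least one $S$.
\item If $H$ is $\beta$-incompressible, then $\CE_S(4e/\beta^2)$ holds for at least $(\beta^3/(2e))^k\binom nk$ sets $S$.
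\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a frame spanning $H$, and put $P_S=Z[S]Z[S]^\top$. These are the principal submatrices of the rank $k$ projection $ZZ^\top$, so $\sum_{|S|=j}\det P_S=\binom kj$. Expanding in principal minors gives
$$\sum_{|S|=k}\det\Big(\frac kn\Id+P_S\Big)=\sum_{j=0}^k\binom kj\binom{n-j}{k-j}\Big(\frac kn\Big)^{k-j}\le\sum_{j=0}^k\binom kj\frac{k^{k-j}}{(k-j)!}\le(2e)^k .$$
Call a $k$-set $S$ \emph{good} if $\det(\frac kn\Id+P_S)\le D^k\det P_S$. Then
\begin{equation}\label{eqn:bad}
\sum_{S\text{ not good}}\det P_S\le(2e/D)^k .
\end{equation}
If $S$ is good, then $Z[S]$ is invertible. The matrix $G_SZ[S]=Q_S^\top MZ$ has norm at most $\eps k/\sqrt n$, so $G_S^\top G_S\preceq(\eps^2k^2/n)P_S^{-1}$. Thus
$$\det\Big(\Id+\frac{G_S^\top G_S}{\eps^2k}\Big)\le\det\Big(\Id+\frac knP_S^{-1}\Big)\le D^k,$$
and $\CE_S(D)$ holds. As $\sum_{|S|=k}\det P_S=1$, part (i) follows from \eqref{eqn:bad}.

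For (ii), let $J$ be the set of rows of $Z$ of squared norm at most $k/(\beta n)$. Then $|J|\ge(1-\beta)n$, so $Z[J]^\top Z[J]\succeq\beta^2\Id$. By the Cauchy--Binet formula, $\sum_{S\subset J,\,|S|=k}\det P_S\ge\beta^{2k}$. For $D=4e/\beta^2$, \eqref{eqn:bad} shows that the good sets contribute at least $\beta^{2k}/2$ to this sum. Each term is at most $(k/(\beta n))^k$ by Hadamard's inequality. So there are at least $\frac12\beta^{3k}(n/k)^k$ good sets, and we conclude by $\binom nk\le(en/k)^k$.
\end{proof}

We now turn to characteristic functions. Let $X\in\R^n$ have independent $a$-spread coordinates, and let $J\subset[n]$. Let $\zeta_j$ have the law of $|X_j-X_j'|$ conditioned to lie in $[a,1/a]$. To the pair $(X,J)$ we attach the functions
$$\psi(x)=\frac{a^2}2\sum_{j\in J}\E\big(1-\cos(\zeta_jx_j)\big),\qquad\rho_s(Z)=\E_g\exp(-s\psi(Zg)),$$
where $x\in\R^n$, $s>0$ and $Z$ is a matrix with $n$ rows. The function $\psi$ is a version of the averaged distance to the lattice used in \cite{LTV}. Since $1-\cos t=|1-e^{it}|^2/2\le t^2/2$, Minkowski's inequality gives
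\begin{equation}\label{eqn:psi}
\sqrt{\psi(x+y)}\le\sqrt{\psi(x)}+\|y\|/2,\qquad\text{hence}\qquad\psi(x+y)\le2\psi(x)+\|y\|^2/2 .
\end{equation}

\begin{lemma}\label{lemma:rho}
Let $Z$ be an $n\times m$ matrix.
\begin{enumerate}[(i)]
\item $\CL(Z^\top X)\le\rho_1(Z)\le\rho_{1/2}(Z)$, even conditionally on $X_{J^c}$.
\item If $Z'Z'^\top\preceq ZZ^\top$, then $\rho_s(Z)\le\rho_s(Z')$.
\item If $T$ is an invertible $m\times m$ matrix, then
$$\rho_s(ZT)\le\det(\Id+TT^\top)^{1/2}|\det T|^{-1}\rho_s(Z).$$
\item If $V$ is an $n\times m$ matrix, then $\rho_1(Z+V)\le\exp(\|V\|_{HS}^2/4)\rho_{1/2}(Z)$.
\item If $J=[n]$ and $Z$ is a frame, then $\rho_{1/2}(Z)\le\exp(-a^4m/32)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The characteristic function $\phi_j$ of $X_j$ satisfies
$$|\phi_j(t)|\le\exp\big(-\tfrac12(1-|\phi_j(t)|^2)\big)\le\exp\big(-\tfrac a2\E(1-\cos(\zeta_jt))\big).$$
Write $e^{-\|Z^\top X-u\|^2/2}=\E_ge^{i\langle Zg,X\rangle-i\langle g,u\rangle}$ and integrate over $X_J$ first.

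(ii) The function $e^{-s\psi}$ is the characteristic function of a vector $Y$ with independent symmetric compound Poisson coordinates. Hence $\rho_s(Z)=\E\exp(-Y^\top ZZ^\top Y/2)$.

(iii) Let $T_1=(\Id+TT^\top)^{1/2}$. The density of $Tg$ is at most $\det T_1/|\det T|$ times that of $T_1g$, and $\rho_s(ZT_1)\le\rho_s(Z)$ by (ii).

(iv) Let $T=(\Id+V^\top V/2)^{-1/2}$. By (ii) and a change of variables,
$$\rho_1(Z+V)\le\rho_1((Z+V)T)=(\det T)^{-1}\,\E\exp\big(-\psi(Zg+Vg)-\|Vg\|^2/4\big).$$
By \eqref{eqn:psi} the exponent is at most $-\psi(Zg)/2$. Also $(\det T)^{-1}\le\exp(\|V\|_{HS}^2/4)$.

(v) Maurey's inequality \cite{Maurey} states that $\E e^{\tilde f(g)}\,\E e^{-f(g)}\le1$ for bounded measurable $f$, where $\tilde f(x)=\inf_y(f(y)+\|x-y\|^2/4)$. For $f(y)=\psi(Zy)/2$, \eqref{eqn:psi} gives $\tilde f(x)\ge\psi(Zx)/4$. By Jensen's inequality, $\rho_{1/2}(Z)\le\exp(-\E\psi(Zg)/4)$. The squared norms $w_j$ of the rows of $Z$ are at most $1$ and sum to $m$, so
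$$\E\psi(Zg)\ge\frac{a^2}2\sum_j(1-e^{-a^2w_j/2})\ge\frac{a^4m}8.\qedhere$$
\end{proof}

The next lemma replaces the usual union bound over a net. It is an integrated form of the random rounding of Livshyts \cite{Liv}, which is also used in \cite{LTV,Rud}.

\begin{lemma}\label{lemma:volume}
Let $A$ be an $N\times n$ matrix with independent $a$-spread entries, where $N\le n$. Let $\rho^{(i)}_s$ be attached to its $i$-th row and a set $J$. Let $K\ge1$ and $\delta,t,q>0$, and let $\Omega_1,\dots,\Omega_m\subset\R^n$ be compact. Let $\CZ$ be the set of $n\times m$ matrices $Z$ with $\col_l(Z)\in\Omega_l$ for all $l$ and $\rho^{(i)}_{1/2}(Z/t)\le q$ for all $i$. Then
\begin{multline*}
\P\big(\|A\|_{HS}\le Kn,\ \|AZ\|_{HS}\le\delta n\sqrt m\text{ for some }Z\in\CZ\big)\\
\le q^N\exp\Big(\frac{K^2\delta^2n^2m}{t^2}\Big)\prod_{l=1}^m\frac{\vol(\Omega_l+[-\delta/2,\delta/2]^n)}{\delta^n}.
\end{multline*}
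\end{lemma}

\begin{proof}
Let $\Pi=[-\delta/2,\delta/2]^{n\times m}$ and $\omega=\delta^2n^2m/t^2$, and consider
$$\Theta=\int_{\CZ+\Pi}\exp\big(-\|AY\|_{HS}^2/(2t^2)\big)\,dY .$$
Suppose that the event holds with the matrix $Z$, and let $V$ be uniform on $\Pi$. Then
$$\E_V\|A(Z+V)\|_{HS}^2=\|AZ\|_{HS}^2+\frac{\delta^2m}{12}\|A\|_{HS}^2\le\frac{13}{12}K^2\delta^2n^2m,$$
so $\Theta\ge\delta^{nm}\exp(-13K^2\omega/24)$ by Jensen's inequality. On the other hand, for any fixed $Y=Z+V\in\CZ+\Pi$, parts (i) and (iv) of Lemma \ref{lemma:rho} give
$$\E\exp\big(-\|AY\|_{HS}^2/(2t^2)\big)\le\prod_{i=1}^N\rho_1^{(i)}(Y/t)\le q^N\exp(\omega/16).$$
Now apply Markov's inequality to $\Theta$.
\end{proof}

Its first application is to compressible vectors; compare \cite[Proposition 4.2]{Rud}.

\begin{lemma}\label{lemma:comp}
For $0<\theta\le1$ there is $\beta=\beta(\theta,a,K)\in(0,1/2]$ with the following property. Let $A$ be an $N\times n$ matrix with independent $a$-spread entries, where $\theta n\le N\le n$, and let $m\ge1$. Then the probability that $\|A\|_{HS}\le Kn$ and there are $m$ orthonormal $\beta$-compressible vectors $z_l$ with $\|Az_l\|\le\beta\sqrt n$ is at most $\exp(-\beta mn)$.
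\end{lemma}

\begin{proof}
Put $b=\theta a^4/128$, $\tau=\sqrt b/K$ and $\delta=\tau/\sqrt n$. Let $\Omega$ be the set of $\beta$-compressible vectors, and let $d(\cdot)$ be the distance to $[-\delta/2,\delta/2]$. For each $y\in\Omega+[-\delta/2,\delta/2]^n$ there is a set $S$ of size $\lfloor\beta n\rfloor$ such that
$$\beta n\sum_{j\in S}d(y_j)^2+\frac n\beta\sum_{j\notin S}d(y_j)^2\le2\beta n .$$
As $\int_\R e^{-\lambda d(y)^2}dy=\delta+\sqrt{\pi/\lambda}$, it follows that
$$\frac{\vol(\Omega+[-\delta/2,\delta/2]^n)}{\delta^n}\le\Big(\frac e\beta\Big)^{\beta n}e^{2\beta n}\Big(1+\frac{\sqrt{\pi/\beta}}\tau\Big)^{\beta n}\Big(1+\frac{\sqrt{\pi\beta}}\tau\Big)^n .$$
Choose $\beta\le\min(b,\tau)$ so small that this is at most $e^{bn}$. Apply Lemma \ref{lemma:volume} with $J=[n]$, $t=1$, $\Omega_l=\Omega$ and $q=\exp(-a^4m/32)$. The frame $(z_1,\dots,z_m)$ belongs to $\CZ$ by Lemma \ref{lemma:rho}(v). So the probability is at most $\exp((-4b+b+b)mn)$.
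\end{proof}

Our last ingredient is deterministic. It modifies the greedy selection of \cite[Lemma 3.3]{Rud}. The selected vectors need not be almost orthogonal. We control only a Hilbert--Schmidt norm and a determinant, which is all that Lemma \ref{lemma:rho}(iii) requires.

\begin{lemma}\label{lemma:select}
Let $W\subset\R^n\setminus\{0\}$ be compact, let $H$ be a subspace, and let $m\ge1$. Suppose that every subspace of $H$ of codimension less than $m$ in $H$ meets $W$. Then there are $v_1,\dots,v_m\in W\cap H$ and a factorization
$$(v_1,\dots,v_m)=U\Lambda T,\qquad\Lambda=\diag(\|v_1\|,\dots,\|v_m\|),$$
where $U$ is an $n\times m$ frame with columns in $H$, such that
\begin{enumerate}[(i)]
\item $\det(\Id+TT^\top)^{1/2}\le3^{m/2}\det T$;
\item $U\Lambda y\notin W$ whenever $\|y\|\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that linearly independent $v_1,\dots,v_j$ have been chosen, with $0\le j<m$. Let $u_1,\dots,u_j$ be their Gram--Schmidt orthonormalization, and put
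$$\CK_j=\Big\{x\in H:\ \sum_{l\le j}\frac{\langle x,u_l\rangle^2}{\|v_l\|^2}\le\frac14\Big\}.$$
This closed set contains a subspace of codimension $j$ in $H$, so it meets $W$. Let $v_{j+1}$ be a shortest vector of $W\cap\CK_j$. The sets $\CK_j$ decrease, so $\|v_1\|\le\dots\le\|v_{j+1}\|$. Therefore $\sum_{l\le j}\langle v_{j+1},u_l\rangle^2\le\|v_{j+1}\|^2/4$. In particular $v_{j+1}$ is linearly independent of its predecessors.

Let $U=(u_1,\dots,u_m)$ and $T_{lj}=\langle v_j,u_l\rangle/\|v_l\|$. The matrix $T$ is upper triangular, its diagonal entries lie in $[\sqrt3/2,1]$, and its columns have squared norm at most $5/4$. Thus $\det T\ge(3/4)^{m/2}$ and $\det(\Id+TT^\top)\le(1+\|T\|_{HS}^2/m)^m\le(9/4)^m$, which gives (i). If $\|y\|\le1/2$, then $U\Lambda y$ lies in $\CK_{m-1}$ and is shorter than $v_m$. This gives (ii).
\end{proof}

\section{Random iid matrices: proof of Theorems \ref{theorem:main} and \ref{theorem:general}}\label{section:main}

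Let $M$ be as in Theorem \ref{theorem:general}. In the notation of Lemma \ref{lemma:comp}, fix
$$\beta=\beta(1/2,a,K),\qquad\beta'=\beta(\beta/4,a,K),\qquad\kappa=a^4\beta^2/6 .$$
We will choose a small $\alpha\in(0,\beta)$ depending on $a$ and $K$, and then a small $\gamma_0\in(0,1/4)$ depending on $a$, $K$ and $\alpha$. The constants $C_1,C_2,\dots\ge1$ below depend on $a$ and $K$, but not on $\alpha$ or $\gamma_0$.

The main case is $1\le k\le\gamma_0n$, which we assume until further notice. In particular $n\ge1/\gamma_0$ is large. Put
$$R=\exp\Big(\frac{\alpha^2n}{32k}\Big).$$
For small $\gamma_0$ we have $R\ge1/\alpha$, and so
\begin{equation}\label{eqn:R}
(R/\alpha)^k\le R^{2k}=\exp(\alpha^2n/16).
\end{equation}
Fix $J\subset[n]$ whose complement has size $h=\lfloor\beta n/2\rfloor\ge\beta n/4$. The rows in $J^c$ are set aside for later use. Let $\psi_i$ and $\rho_s^{(i)}$ be attached to $(\col_i(M),J)$. The set of \emph{structured} vectors is the deterministic compact set
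$$W=\big\{x\in\R^n:\ \kappa\sqrt n\le\|x\|\le R\sqrt n,\ \min_{1\le i\le n}\psi_i(x)\le\alpha^2n\big\}.$$

\subsection{The number of bad directions}
We begin with an estimate for ellipsoids that avoid $W$.

\begin{lemma}\label{lemma:ellipsoid}
Let $1\le m\le k$, and let $U$ be an $n\times m$ frame spanning a $\beta$-incompressible subspace. Let $\Lambda$ be a diagonal matrix with diagonal entries in $(0,R/\alpha]$. Suppose that $U\Lambda y\notin W$ whenever $\|y\|\le\alpha\sqrt n/2$. Then $\rho_{1/2}^{(i)}(U\Lambda)\le C_1^m/\det\Lambda$ for every $i$.
\end{lemma}

\begin{proof}
Let $x$ be in the range of $U$, with $\|x\|\le\kappa\sqrt n$. At most $\kappa^2n/a^2\le\beta n/2$ coordinates of $x$ exceed $a$ in absolute value. Using $1-\cos t\ge t^2/3$ for $|t|\le1$, and then incompressibility, we get
$$\psi_i(x)\ge\frac{a^4}6\sum_{j\in J,\ |x_j|\le a}x_j^2\ge\kappa\|x\|^2 .$$
If $\|g\|\le\alpha\sqrt n/2$, then $x=U\Lambda g$ has norm at most $R\sqrt n$ and is not in $W$. So either the last display applies, or $\psi_i(x)>\alpha^2n$. As $\P(\|g\|>r)\le2^{m/2}e^{-r^2/4}$, we obtain
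$$\rho_{1/2}^{(i)}(U\Lambda)\le\E e^{-\kappa\|\Lambda g\|^2/2}+e^{-\alpha^2n/2}+2^{m/2}e^{-\alpha^2n/16}\le\frac{\kappa^{-m/2}}{\det\Lambda}+3^me^{-\alpha^2n/16}.$$
Finally, $\det\Lambda\le e^{\alpha^2n/16}$ by \eqref{eqn:R}.
\end{proof}

Structured vectors occupy little volume.

\begin{lemma}\label{lemma:W}
For $r\ge\kappa$ let $W_r=\{x\in W:\|x\|\le r\sqrt n\}$. Then
$$\vol(W_r+[-\alpha/2,\alpha/2]^n)\le(C_2r\sqrt\alpha)^n .$$
\end{lemma}

\begin{proof}
Every point $y$ of this set has $\|y\|\le(r+1)\sqrt n$ and, by \eqref{eqn:psi}, $\psi_i(y)\le2\alpha^2n$ for some $i$. By comparison of volumes, the ball of radius $(r+1)\sqrt n$ meets at most $(5(r+2))^n$ unit lattice cubes. For any unit interval $[b,b+1]$ and any random $\zeta\in[a,1/a]$, Jensen's inequality gives
$$\int_b^{b+1}e^{-\frac{a^2}{2\alpha^2}\E(1-\cos(\zeta y))}dy\le\E\int_b^{b+1}e^{-\frac{a^2}{2\alpha^2}(1-\cos(\zeta y))}dy\le C\alpha,$$
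where $C\ge1$ depends only on $a$. So the integral of $e^{-\psi_i/\alpha^2}$ over a unit lattice cube is at most $(C\alpha)^{|J|}\le C^n\alpha^{n/2}$. The volume is therefore at most $(5(r+2))^n\,n\,e^{2n}C^n\alpha^{n/2}$.
\end{proof}

For a $k$-set $S$, let $\Delta_S\in\{0,\dots,k\}$ be the least codimension, in the range of $Q_S$, of a $\beta$-incompressible subspace disjoint from $W$. Such subspaces form an open set in each Grassmannian, so $\Delta_S$ is a measurable function of $M_{S^c}$. Let $\CH_S$ be the event $\|M_{S^c}\|_{HS}\le Kn$.

\begin{proposition}\label{prop:defect}
If $\alpha$ is small enough, then for all $1\le j\le k$,
$$\P(\CH_S,\ \Delta_S\ge j)\le2\exp(-\beta jn/2).$$
\end{proposition}

\begin{proof}
Let $m=\lceil j/2\rceil$ and $A=(M_{S^c})^\top$. The matrix $A$ has $n-k\ge n/2$ rows, and its kernel contains the range of $Q_S$. Suppose that $\CH_S$ holds and $\Delta_S\ge j$.

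Take a maximal orthonormal family of $\beta$-compressible vectors in the range of $Q_S$. By Lemma \ref{lemma:comp}, it has fewer than $m$ members outside an event of probability $e^{-\beta mn}$. Assume that this is so. The orthogonal complement $H$ of the family in the range of $Q_S$ is $\beta$-incompressible. Since $2(m-1)<j\le\Delta_S$, every subspace of codimension less than $m$ in $H$ meets $W$.

Let $Z=(v_1,\dots,v_m)=U\Lambda T$ be given by Lemma \ref{lemma:select}, so that $AZ=0$. Choose $r_l\in\{R,R/2,R/4,\dots\}\cap[\kappa,R]$ with $r_l\sqrt n/2\le\|v_l\|\le r_l\sqrt n$. Put $t=\alpha\sqrt n$. By Lemma \ref{lemma:select}(ii), Lemma \ref{lemma:ellipsoid} applies to $U$ and $\Lambda/t$. Together with Lemma \ref{lemma:rho}(iii) and Lemma \ref{lemma:select}(i), it gives for every $i$
$$\rho_{1/2}^{(i)}(Z/t)\le3^{m/2}\rho_{1/2}^{(i)}(U\Lambda/t)\le\prod_{l=1}^m\frac{4C_1\alpha}{r_l}=:q .$$

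Fix $r_1,\dots,r_m$, and apply Lemma \ref{lemma:volume} with these $t,q$, with $\delta=\alpha$ and with $\Omega_l=W_{r_l}$. By Lemma \ref{lemma:W} and \eqref{eqn:R}, the probability that $\CH_S$ holds and such a $Z$ exists is at most
$$\prod_{l=1}^m\Big[\Big(\frac{4C_1\alpha}{r_l}\Big)^{n-k}e^{K^2n}\Big(\frac{C_2r_l}{\sqrt\alpha}\Big)^n\Big]\le\Big[(C_3\sqrt\alpha)^n\Big(\frac R\alpha\Big)^k\Big]^m\le(eC_3\sqrt\alpha)^{mn}.$$
Each $r_l$ takes at most $1+\log_2(R/\kappa)\le(2e/\kappa)^n$ values. We now fix $\alpha$ so that $2e^2C_3\sqrt\alpha/\kappa\le1/e$. The total probability is then at most $e^{-\beta mn}+e^{-mn}$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:general}}
Write $\CE_S=\CE_S(4e/\beta'^2)$. We first bound the probability of one such event.

\begin{lemma}\label{lemma:ES}
Let $1/R\le\eps\le1$. For any event $\CF$ determined by $M[J^c]$,
$$\P(\CE_S\cap\CH_S\cap\CF)\le2(C_4\eps)^{k^2}\P(\CF)^{1/2}.$$
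\end{lemma}

\begin{proof}
Condition on $M_{S^c}$ and $M[J^c]$. This determines $\Delta_S$, $\CH_S$ and $\CF$, and the vectors $Y_i$ of \eqref{eqn:Y} remain independent. If $\Delta_S<k$, let $U$ be a frame spanning a subspace as in the definition of $\Delta_S$. By Lemma \ref{lemma:rho}(i),(ii), and Lemma \ref{lemma:ellipsoid} with $\Lambda=\Id/\eps$,
$$\CL(Y_i)\le\rho_{1/2}^{(i)}(Q_S/\eps)\le\rho_{1/2}^{(i)}(U/\eps)\le(C_1\eps)^{k-\Delta_S}\le(C_1\eps)^kR^{\Delta_S}.$$
The resulting bound on $\CL(Y_i)$ is trivially true if $\Delta_S=k$. By Lemma \ref{lemma:det}, the conditional probability of $\CE_S$ is at most $(C_4\eps)^{k^2}R^{k\Delta_S}$. Since $\alpha<\beta$ and $n$ is large, Proposition \ref{prop:defect} gives
$$\E\big(\one_{\CH_S}R^{2k\Delta_S}\big)\le1+2\sum_{j\ge1}\exp\Big(\frac{\alpha^2jn}{16}-\frac{\beta jn}2\Big)\le4 .$$
The lemma follows from the Cauchy--Schwarz inequality.
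\end{proof}

Let $\CC$ be the event that $\|Mz\|\le\beta'\sqrt n$ for some $\beta'$-compressible $z$. Take $\gamma_0\le\beta'$ and $0<\eps\le1$. If $\sigma_{n-k+1}\le\eps k/\sqrt n$, then there is a subspace $H$ as in Lemma \ref{lemma:reduction}, and it is $\beta'$-incompressible unless $\CC$ holds. The two parts of that lemma yield
\begin{equation}\label{eqn:average}
\one\Big\{\sigma_{n-k+1}\le\frac{\eps k}{\sqrt n}\Big\}\le\bigg[\Big(\frac{2e}{\beta'^3}\Big)^k\binom nk^{-1}+\one_\CC\bigg]\sum_{|S|=k}\one_{\CE_S}.
\end{equation}
On the event $\|M\|_{HS}\le Kn$ every $\CH_S$ holds, and $\CC$ implies the event
$$\big\{\|M[J^c]\|_{HS}\le Kn,\ \|M[J^c]z\|\le\beta'\sqrt n\text{ for some $\beta'$-compressible }z\big\}.$$
By Lemma \ref{lemma:comp} with $m=1$, the latter has probability at most $e^{-\beta'n}$. Apply Lemma \ref{lemma:ES} once with this event and once with the sure event. For $1/R\le\eps\le1$, we find that the left side of \eqref{eqn:general} is at most
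$$2(C_4\eps)^{k^2}\bigg[\Big(\frac{2e}{\beta'^3}\Big)^k+\binom nke^{-\beta'n/2}\bigg]\le(C_5\eps)^{k^2},$$
provided that $\gamma_0$ is so small that $\binom nk\le e^{\beta'n/2}$. For $\eps>1$ this bound is trivial. Decrease $\gamma_0$ once more so that $R\ge C_5^2$. For $0\le\eps<1/R$, monotonicity in $\eps$ then gives the bound
$$(C_5/R)^{k^2}\le R^{-k^2/2}=\exp(-\alpha^2kn/64).$$
This proves \eqref{eqn:general} for $k\le\gamma_0n$.

Now let $k>\gamma_0n$. By enlarging $C$ we may assume that $\eps$ is below any given constant. For $\eps\le c_1$, estimate \eqref{eqn:perturb:discrete} gives the bound $2^n\exp(-c_2\gamma_0kn)$. This is at most $\exp(-c_2\gamma_0kn/2)$ once $n$ exceeds a constant.

It remains to consider bounded $n$. Each entry satisfies $\P(|m_{ii}-x|\ge a/2)\ge a/2$ for every $x$. Exposing the leading principal minors one at a time, we get $|\det M|\ge(a/2)^n$ with probability at least $(a/2)^n$. In that case $\|M\|_{HS}\le Kn$ forces $\sigma_n\ge(a/2)^n(Kn)^{1-n}$. So for bounded $n$ and small $\eps$, the left side of \eqref{eqn:general} is at most $1-(a/2)^n$. This is at most $\exp(-ckn)$ for small $c$. \qed

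\subsection{Proof of \eqref{eqn:main} of Theorem \ref{theorem:main}}
By the Paley--Zygmund and Chebyshev inequalities applied to $\xi-\xi'$, condition \eqref{eqn:xi} implies that $\xi$ is $a$-spread for some $a=a(B)$. Since $\E\exp(\xi^2/(2B^2))\le3$, there is $K=K(B)\ge1$ such that
\begin{equation}\label{eqn:HS}
\P(\|M\|_{HS}>Kn)\le(a/4)^{n^2}\le e^{-n^2}.
\end{equation}
For large $n$, add this to \eqref{eqn:general} and decrease $c$. For bounded $n$ and small $\eps$, add it instead to the bound $1-(a/2)^n$ obtained above; the sum stays bounded away from $1$. \qed

\subsection{Proof of \eqref{eqn:main:cont} of Theorem \ref{theorem:main}}
We keep the constants chosen above. As $\xi$ has variance one, $L$ is bounded below by an absolute constant, so we may assume $0<\eps\le1$. If $k>\gamma_0n$, then $\binom nk\le(e/\gamma_0)^k$, and the claim follows from \eqref{eqn:perturb} with $p\le2L\eps$.

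Let $k\le\gamma_0n$. Theorem \ref{theorem:RV}(i) and Lemma \ref{lemma:det} give $\P(\CE_S)\le(CL\eps)^{k^2}$. By \eqref{eqn:average}, it suffices to show that
\begin{equation}\label{eqn:cont}
\P(\CE_S\cap\CC)\le(CL\eps)^{k^2}e^{-\beta'n}.
\end{equation}
We now let $J$ range over all sets with $|J^c|=h$. Let $\CC_J\supset\CC$ be the event that $\|M[J^c]z\|\le\beta'\sqrt n$ for some $\beta'$-compressible $z$. By Lemma \ref{lemma:comp} and \eqref{eqn:HS}, $\P(\CC_J)\le2e^{-\beta'n}$.

Put $w_J=\det(Q_S[J]^\top Q_S[J])\in[0,1]$, and condition on $M_{S^c}$ and $M[J^c]$. If $w_J>0$, then $Q_S[J]$ is a frame times a matrix of determinant $w_J^{1/2}$. So Theorem \ref{theorem:RV}(i) gives $\CL(Y_i)\le(CL\eps)^kw_J^{-1/2}$. By Lemma \ref{lemma:det},
$$\E\big(w_J^k\one_{\CE_S\cap\CC}\big)\le\E\big(w_J^k\one_{\CE_S\cap\CC_J}\big)\le2(CL\eps)^{k^2}e^{-\beta'n}.$$
By the Cauchy--Binet formula, the average of $w_J$ over $J$ is the probability that a random $J$ contains a given $k$-set. This is at least $2^{-k}$, because $h+k\le n/2$. Hence the average of $w_J^k$ is at least $2^{-k^2}$. Averaging the last display over $J$ proves \eqref{eqn:cont}. \qed

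\section{Perturbed iid matrices: proof of Theorem \ref{theorem:perturb}}\label{section:perturb}

The hypotheses are invariant under translation of the entries, so we may take $F=0$. By Lemma \ref{lemma:reduction}(i) and a union bound, it suffices to estimate $\P(\CE_S(4e))$ for a fixed $S$. We condition on $M_{S^c}$ throughout.

\medskip
\noindent{\bf Proof of \eqref{eqn:perturb}.}
By \eqref{eqn:RV}, the vectors in \eqref{eqn:Y} satisfy $\CL(Y_i)\le(Cp)^k$. Lemma \ref{lemma:det} gives $\P(\CE_S(4e))\le(C'p)^{k^2}$. \qed

\medskip
\noindent{\bf Proof of \eqref{eqn:perturb:discrete}.}
Let $d_i$ be the distance from the $i$-th column of $G_S$ to the span of the earlier ones. Adding the columns one at a time, as in Lemma \ref{lemma:det}, we see that
$$\det\Big(\Id+\frac{G_SG_S^\top}{\eps^2k}\Big)\ge\prod_{i\le\lceil k/2\rceil}\Big(1+\frac{d_i^2}{\eps^2k}\Big).$$
Fix $i\le\lceil k/2\rceil$ and condition on the earlier columns. Then $d_i$ is the length of the projection of a new column of $M$ onto a fixed subspace of dimension at least $k/2$. With $b=a^4/256$, Lemma \ref{lemma:rho}(i),(v) gives $\E e^{-d_i^2/2}\le e^{-4bk}$. Hence $\P(d_i^2\le2bk)\le e^{-3bk}$.

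Define $\lambda>0$ by $(4e)^\lambda=e^{b/2}$, and take $\eps=c_1$ so small that $e^{-3b}+(c_1^2/(2b))^\lambda\le e^{-2b}$. Under the same conditioning,
$$\E\Big(1+\frac{d_i^2}{c_1^2k}\Big)^{-\lambda k}\le e^{-3bk}+\Big(\frac{c_1^2}{2b}\Big)^{\lambda k}\le e^{-2bk}.$$
Multiplying these estimates and using Markov's inequality, we get
$$\P(\CE_S(4e))\le(4e)^{\lambda k^2}e^{-bk^2}=e^{-bk^2/2},$$
as required. \qed

\section{Perturbed symmetric matrices: proof of Theorem \ref{theorem:sym}}\label{section:sym}

We may assume that $k\ge2$. Put $M=X+F-z\Id$. If $N_I\ge k$, then $\sigma_{n-k+1}(M)\le\eps k/\sqrt n$. So by Lemma \ref{lemma:reduction}(i) it again suffices to bound $\P(\CE_S(4e))$, for a choice of $Q_S$ that is at our disposal. After relabelling, $S=\{n-k+1,\dots,n\}$. As in \cite{Ng}, we recover independence by using only a triangular part of the selected columns.

Let $\mathscr A_j$ be generated by the top left corner of $M$ of size $n-k+j$. Choose the $j$-th column $u_j$ of $Q_S$ to be a unit vector supported on the first $n-k+j$ coordinates, and orthogonal to $u_1,\dots,u_{j-1}$ and to the first $n-k$ columns of $M$. These are $n-k+j-1$ linear conditions, and $u_j$ can be taken $\mathscr A_j$-measurable. The top left $j\times j$ corner $G_j$ of $G_S$ is then $\mathscr A_j$-measurable. Put
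$$A_j=\Id+\frac{G_jG_j^\top}{\eps^2k},\qquad Y_j=(u_1,\dots,u_{j-1})^\top\col_{n-k+j}(M)/\eps,$$
where $A_0$ and $Y_1$ are empty, $\det A_0=1$ and $\CL(Y_1)=1$.

The top left corner of $A_j$ of size $j-1$ is $A_{j-1}+k^{-1}Y_jY_j^\top$. Its determinant is at most $\det A_j$, because $A_j\succeq\Id$. The vector $Y_j$ involves only those entries of $\col_{n-k+j}(M)$ that lie above the diagonal. They are independent of one another and of $\mathscr A_{j-1}$. So \eqref{eqn:RV} gives $\CL(Y_j)\le(Cp)^{j-1}$ conditionally on $\mathscr A_{j-1}$. By the general form of Lemma \ref{lemma:det},
$$\P(\CE_S(4e))\le C^{k^2}p^{k(k-1)/2}.$$
As $k^2\le2k(k-1)$, the theorem follows. \qed

\appendix

\section{Proof of Proposition \ref{prop:necessary}}

A large deterministic perturbation can create small singular values in a discrete random matrix; see \cite{TV} and the discussion in \cite{Ng}. Here the diagonal of $M$ itself plays the role of the perturbation.

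Let $\P(\xi=b)=p_0>0$. Fix $\eps>0$ and an integer $\ell\ge4$ such that $C\eps$ and $e^{-c\ell}$ are both at most $p_0^9/e$. For $k\ge1$ take $n=\ell k$. The right side of \eqref{eqn:main} is then at most $2p_0^{9k^2}e^{-k^2}$. Put $t=4n^{5/2}/(\eps k^2)=4\ell^{5/2}\sqrt k/\eps$, and write
$$M=\begin{pmatrix}A&E_{12}\\E_{21}&\Lambda+E_{22}\end{pmatrix},\qquad E=\begin{pmatrix}E_{12}\\E_{22}\end{pmatrix},$$
where $A$ has size $3k$, $\Lambda$ is diagonal, and $E_{22}$ has zero diagonal. Consider the event that all entries of $A$ equal $b$, all diagonal entries of $\Lambda$ have absolute value at least $t$, and $\|E_{21}\|_{HS}^2+\|E\|_{HS}^2\le4n^2$. By independence and Markov's inequality, its probability is at least $\frac34p_0^{9k^2}\P(|\xi|\ge t)^n$.

Suppose that this event holds. For $x\in\R^{3k}$ put $y=-\Lambda^{-1}E_{21}x$, so that $M(x,y)=(Ax,0)+Ey$. Each of $E_{21}$ and $E$ has norm at most $2n/\sqrt k$ on a subspace of codimension $k-1$, and $A$ has rank at most one. After imposing at most $2k-1$ linear conditions on $x$, we therefore have
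$$\|M(x,y)\|\le\frac{4n^2}{kt}\|x\|\le\frac{\eps k}{\sqrt n}\|(x,y)\|.$$
Hence $\sigma_{n-k+1}\le\eps k/\sqrt n$. Comparing the two probability bounds gives
$$\P\big(|\xi|\ge4\ell^{5/2}\sqrt k/\eps\big)\le3e^{-k/\ell}\qquad\text{for every }k\ge1,$$
so $\xi$ is subgaussian. \qed

\begin{thebibliography}{99}

\bibitem{BGKS} J.~Banks, J.~Garza-Vargas, A.~Kulkarni and N.~Srivastava, \emph{Overlaps, eigenvalue gaps, and pseudospectrum under real Ginibre and absolutely continuous perturbations}, arXiv:2005.08930.

\bibitem{DSoW} G.~Dai, Z.~Song and H.~Wang, \emph{The rank and singular values of the inhomogeneous subgaussian random matrices}, arXiv:2412.18906.

\bibitem{DSW} G.~Dai, Z.~Su and H.~Wang, \emph{Quantitative estimates of the singular values of random i.i.d.\ matrices}, Random Matrices Theory Appl. 15 (2026); arXiv:2412.18912.

\bibitem{DRVW} A.~Deshpande, L.~Rademacher, S.~Vempala and G.~Wang, \emph{Matrix approximation and projective clustering via volume sampling}, Theory Comput. 2 (2006), 225--247.

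\bibitem{Gong} S.~Gong, \emph{The Spielman--Teng bound with the optimal exponential rate}, arXiv:2612.05941.

\bibitem{HC} H.~He and G.~Cheng, \emph{The smallest singular value of a random sign matrix: the Spielman--Teng conjecture}, arXiv:2611.32090.

\bibitem{HKSS} Z.~Hunter, M.~Kwan, L.~Sauermann and M.~Sawhney, \emph{On random matrices with large corank}, Int. Math. Res. Not. (2026); arXiv:2510.12933.

\bibitem{LTT} A.~Litvak, K.~Tikhomirov and N.~Tomczak-Jaegermann, \emph{Small ball probability for the condition number of random matrices}, arXiv:1901.08655.

\bibitem{Liv} G.~Livshyts, \emph{The smallest singular value of heavy-tailed not necessarily i.i.d.\ random matrices via random rounding}, J. Anal. Math. 145 (2021).

\bibitem{LTV} G.~Livshyts, K.~Tikhomirov and R.~Vershynin, \emph{The smallest singular value of inhomogeneous square random matrices}, Ann. Probab. 49 (2021); arXiv:1909.04219.

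\bibitem{Maurey} B.~Maurey, \emph{Some deviation inequalities}, Geom. Funct. Anal. 1 (1991), 188--197.

\bibitem{Ng} H.~H.~Nguyen, \emph{Random matrices: overcrowding estimates for the spectrum}, J. Funct. Anal. 275 (2018); arXiv:1709.06682.

\bibitem{Pol} A.~R.~Polavarapu, \emph{Exponential rank bounds for random matrices}, arXiv:2606.25204.

\bibitem{Rud} M.~Rudelson, \emph{A large deviation inequality for the rank of a random matrix}, Ann. Probab. 52 (2024).

\bibitem{RV} M.~Rudelson and R.~Vershynin, \emph{The Littlewood--Offord problem and invertibility of random matrices}, Adv. Math. 218 (2008), 600--633.

\bibitem{RV-cont} M.~Rudelson and R.~Vershynin, \emph{Small ball probabilities for linear images of high-dimensional distributions}, Int. Math. Res. Not. (2015), 9594--9617.

\bibitem{Szarek} S.~Szarek, \emph{Condition numbers of random matrices}, J. Complexity 7 (1991), 131--149.

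\bibitem{TV} T.~Tao and V.~Vu, \emph{Smooth analysis of the condition number and the least singular value}, Math. Comp. 79 (2010), 2333--2352.

\end{thebibliography}

\end{document}
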